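\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}
\usepackage[most]{tcolorbox}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}[lemma]{Observation}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}

\title{On the existence of almost envy-free lotteries\\ over approximately EFX allocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study lotteries over allocations of indivisible goods that are fair both before the draw (ex ante) and after it (ex post). The agents have subadditive valuations, and every good must be allocated.

Feldman et al.~\cite{FMNP} gave a lottery that is ex-ante $\frac12$-envy-free and ex-post $\frac12$-EFX. Their work left open how far the ex-ante factor can be raised, for any number of agents, while the ex-post factor remains a constant.

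We show that it can be raised to any number below $1$. There is always (a) for every $\alpha\in(0,\frac12]$, a lottery that is ex-ante $\frac1{1+\alpha}$-envy-free and ex-post $\alpha$-EFX; (b) a lottery that is exactly proportional ex ante and $\frac12$-EFX ex post; and (c) a lottery that is exactly envy-free ex ante and in each of whose outcomes all agents but at most one have the $\frac14$-EFX guarantee. The first two can be computed in polynomial time, at an arbitrarily small loss in the approximation factors.
\end{abstract}

\section{Introduction}

We consider the problem of dividing indivisible goods among agents with different preferences. Ideally no agent would prefer the bundle of another, but a single good wanted by two agents already makes this impossible. There are two standard responses.

The first is to weaken the requirement. An allocation is envy-free up to one good (EF1) if any envy disappears once a suitable good is removed from the envied bundle \cite{LMMS,Budish}. It is envy-free up to any good (EFX) if the removal of any good suffices \cite{CKMPSW}. For subadditive valuations, $\frac12$-EFX allocations always exist \cite{PR}, whereas $\alpha$-EFX allocations may fail to exist for $\alpha>2^{-1/6}$ \cite{NoEFX}. The second response is to randomize. Handing everything to a random agent removes envy in expectation, although each outcome is as unfair as possible.

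The \emph{best-of-both-worlds} approach asks for both guarantees from one lottery. For additive valuations, ex-ante envy-freeness is compatible with ex-post EF1 \cite{AFSV}, but the known construction gives no approximation of EFX \cite{FMNP}. Feldman et al.~\cite{FMNP} asked for which constants $\gamma$ and $\alpha$ subadditive agents always admit a lottery that is ex-ante $\gamma$-envy-free and ex-post $\alpha$-EFX. They achieved $\gamma=\alpha=\frac12$ for any number of agents, and $\gamma=1$, $\alpha=\frac12$ for two agents. They also proved that $\gamma=1$ is impossible for $\alpha>\frac{\sqrt5-1}2$.

In this work we show that every $\gamma<1$ is achievable with a constant $\alpha$, for any number of agents. Our approach has a parallel in a different question: it resembles the three-step construction with which Sgouritsa and Sotiriou \cite{SS} find deterministic EFX allocations in multigraphs.

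Two recent papers are close to ours. Kavitha et al.~\cite{KPVVY} obtain, for subadditive valuations, ex-ante $\frac13$-envy-freeness with ex-post $\frac12$-EFX. They also obtain ex-ante $\frac12$-proportionality with ex-post EFX when fewer than $n$ goods may be left unallocated. They identify the pair $(\frac12,\frac12)$ of \cite{FMNP} as the state of the art, and we know of no improvement on it for complete allocations and arbitrary $n$. Panchapakesan and Vaish \cite{PV} connect best-of-both-worlds lotteries to allocations that can be made envy-free by payments, on domains closed under rescaling of the valuations. We use this connection in an approximate form, which we prove in full.

\subsection{Our Results}

All our results concern subadditive valuations, any number of agents, and lotteries over \emph{complete} allocations. Section~\ref{sec:prel} specifies the computational model.

\begin{theorem}\label{thm:ef}
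For every $\alpha\in(0,\frac12]$, there is a lottery that is ex-ante $\frac1{1+\alpha}$-envy-free and ex-post $\alpha$-EFX. For rational $\alpha$ and $\varepsilon\in(0,1]$, a lottery that is ex-ante $\frac1{1+\alpha+\varepsilon}$-envy-free and ex-post $\frac{\alpha}{1+\varepsilon}$-EFX can be computed in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:prop}
There is a lottery that is ex-ante proportional and ex-post $\frac12$-EFX. For rational $\varepsilon\in(0,1]$, a lottery that is ex-ante proportional and ex-post $\frac1{2+\varepsilon}$-EFX can be computed in polynomial time.
\end{theorem}

\begin{theorem}\label{thm:exact}
There is an ex-ante envy-free lottery such that, in each of its outcomes, all agents but at most one are $\frac14$-satisfied.
\end{theorem}

For $\alpha=\frac12$, Theorem~\ref{thm:ef} raises the ex-ante factor of \cite{FMNP} from $\frac12$ to $\frac23$ at the same EFX factor. As $\alpha$ decreases, the ex-ante factor tends to $1$. Theorem~\ref{thm:prop} gives each agent her full proportional share, whereas ex-ante $\frac12$-envy-freeness implies only an $\frac n{2n-1}$ fraction of it.

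Two limitations should be stated. We do not settle the endpoint, that is, exact ex-ante envy-freeness with a constant EFX factor for \emph{all} agents; Theorem~\ref{thm:exact} misses it by one agent. Also, unlike the lottery of \cite{FMNP}, ours are not guaranteed to be ex-post EF1.

We prove Theorem~\ref{thm:prop} first, in Section~\ref{sec:prop}, because its last step is deterministic. Section~\ref{sec:ef} replaces that step by a randomized one and proves Theorems~\ref{thm:ef} and~\ref{thm:exact}.

\subsection{Our Techniques}

The construction of \cite{SS}, which builds on \cite{CFKS}, has three steps:
\begin{enumerate}
\item[i)] It chooses an initial allocation that controls who is envied. For multigraphs with few neighbors, this is a maximum-weight matching.
\item[ii)] It improves the allocation until no agent wants the unallocated goods.
\item[iii)] It parks those goods with non-envied agents.
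\end{enumerate}
Our construction has three similar steps. We do not need the cut-and-choose bundles of \cite{SS}, but each step also has to provide an ex-ante guarantee.

\paragraph{Initial allocation.} We attach a positive weight to each agent and compute a maximum-weight matching of agents to goods. We keep its dual solution, which consists of prices as in an assignment market \cite{ShSh,DGS}. At these prices every agent holds a bundle she likes best, and bundles of price zero are envied by nobody. Prices cancel along any cycle of agents. As in \cite{CT,PV}, this allows us to combine the outputs for different weights into one fair lottery.

\paragraph{Reducing the unallocated goods.} We replace bundles of price zero by minimal desirable sets of unallocated goods. Minimal sets, and exchanges along cycles of non-envied agents, come from Chaudhury et al.~\cite{CKMS}. We run such exchanges along the tight constraints of the dual solution. As a result, no agent's utility net of prices ever decreases.

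\paragraph{Final allocation.} In a multigraph, leftover goods can be parked with an agent whose own bundle is worthless to those who want them. No such agent needs to exist here, and this is the main difficulty. We instead treat \emph{the probability of receiving the leftover goods} as a resource. We cut it into small tickets and hand these out by the same exchanges, so that they create no envy at the current prices. An agent may then accept a bundle mostly because of its tickets, and be disappointed by the draw. Issuing tickets for only part of the probability limits this risk and gives the trade-off in Theorem~\ref{thm:ef}.

\subsection{Further Related Work}

Ex-ante envy-freeness is compatible with exact ex-post EFX for two additive agents \cite{FMNP} and for bi-valued utilities \cite{BLLLT}. For lexicographic preferences, the ex-ante factor $\frac9{10}$ is achievable with exact EFX \cite{KPVVY}. For general monotone valuations, no two positive constants $\gamma,\alpha$ are achievable with complete allocations \cite{FMNP}, so some assumption such as subadditivity is necessary. With an unenvied set of unallocated goods, ex-ante $\frac12$-envy-freeness is achievable for all monotone valuations \cite{KPVVY}.

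Share-based ex-post guarantees are studied in \cite{BEF} for additive valuations and in \cite{Feige} for subadditive ones. Allocations supported by prices are exactly the envy-freeable allocations of \cite{HS}. On the deterministic side, the results of \cite{SS} have been followed by a proof that EFX allocations exist in all multigraphs with cancelable valuations \cite{AAMMS}.

\section{Preliminaries}\label{sec:prel}

There are $n\ge2$ agents and a set $M$ of $m$ goods. Each agent $i$ has a valuation $v_i:2^M\to\mathbb R_{\ge0}$ that is monotone, has $v_i(\emptyset)=0$, and is \emph{subadditive}: $v_i(S\cup T)\le v_i(S)+v_i(T)$. We write $v_i(g)$ for $v_i(\{g\})$ and $S-g$ for $S\setminus\{g\}$. We fix a number $W\ge2$ such that $v_i(M)\le W\,v_i(g)$ whenever $v_i(g)>0$.

{\bf Allocation.} An allocation $\X=(X_1,\dots,X_n)$ is a partition of $M$ into $n$ possibly empty bundles.

{\bf Approximate EFX.} Agent $i$ is \emph{$\alpha$-satisfied} in $\X$ if $v_i(X_i)\ge\alpha\,v_i(X_k-g)$ for all $k\ne i$ and all $g\in X_k$. The allocation is \emph{$\alpha$-EFX} if all agents are $\alpha$-satisfied.

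{\bf Lotteries.} A lottery is a probability distribution over allocations. It is \emph{ex-post $\alpha$-EFX} if every allocation in its support is $\alpha$-EFX. It is \emph{ex-ante $\gamma$-envy-free} if $\E[v_i(X_i)]\ge\gamma\,\E[v_i(X_k)]$ for all $i,k$, and we omit $\gamma$ when $\gamma=1$. It is \emph{ex-ante proportional} if $\E[v_i(X_i)]\ge v_i(M)/n$ for all $i$.

{\bf Computation.} In algorithmic statements, valuations are integers bounded by $W$ and are accessed through value queries. Polynomial time means polynomial in $n$, $m$, $\log W$, $1/\varepsilon$ and the encoding lengths of $\alpha$ and $\varepsilon$. The output is an explicit list of allocations and their probabilities.

{\bf Priced assignments.} A \emph{market} consists of $n$ \emph{lots} and a value $a_{ij}\ge0$ of each lot $j$ for each agent $i$. A \emph{priced assignment} $(\sigma,\pi,p)$ consists of a bijection $\sigma$ from agents to lots, \emph{net utilities} $\pi_i$, and \emph{prices} $p_j\ge0$, such that
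\begin{equation}\label{eq:price}
a_{ij}\le\pi_i+p_j\quad\text{for all }i,j,\qquad\text{with equality when }j=\sigma(i).
\end{equation}
A lot is \emph{free} if its price is zero, and its holder is then a \emph{root}. A free lot $j$ satisfies $a_{ij}\le\pi_i\le a_{i\sigma(i)}$ for all $i$, so roots are non-envied. We draw an arc from agent $i$ to agent $k$ if \eqref{eq:price} is tight for $i$ and the lot $\sigma(k)$. The priced assignment is \emph{reduced} if every agent can be reached from a root.

\begin{lemma}\label{lem:reduce}
Any priced assignment can be made reduced in at most $n$ rounds, without changing $\sigma$ and without decreasing any $\pi_i$.
\end{lemma}

\begin{proof}
Let $D\neq\emptyset$ be the set of agents that cannot be reached from a root. Let $\delta$ be the minimum of the prices $p_{\sigma(k)}$ for $k\in D$ and of the slacks $\pi_i+p_{\sigma(k)}-a_{i\sigma(k)}$ for $i\notin D$, $k\in D$. All these numbers are positive. For each $k\in D$, add $\delta$ to $\pi_k$ and subtract it from $p_{\sigma(k)}$.

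Prices remain nonnegative and \eqref{eq:price} is preserved. Roots and arcs outside $D$ are unaffected. Some agent of $D$ becomes a root or receives an arc from outside $D$, so $D$ shrinks.
\end{proof}

{\bf Shifting.} Given a reduced priced assignment, we run a breadth-first search from the set of roots. This gives a spanning forest of arcs with exactly one root in each tree. Let $\rho(i)$ be the free lot held by the root of the tree containing $i$. To \emph{shift towards $i$} means that every agent on the tree path from this root to $i$, other than $i$, takes the lot of her successor. Afterwards $i$ has no lot and $\rho(i)$ has no holder. Every other agent holds a lot for which \eqref{eq:price} is tight.

\begin{lemma}\label{lem:exchange}
Consider a reduced priced assignment. Suppose that each free lot $j$ comes with an \emph{offer}, a nonnegative vector $(c_{ij})_i$ with $\max_i(c_{ij}-\pi_i)\ge0$. Then we can find a nonempty set $C$ of free lots such that, once $a_{ij}$ is replaced by $c_{ij}$ for all $i$ and all $j\in C$, the market has a priced assignment with the same $\pi$. If all offers are equal, we can take $|C|=1$.
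\end{lemma}

\begin{proof}
For each free lot $j$, let $b(j)$ be an agent maximizing $c_{ij}-\pi_i$. The map $j\mapsto\rho(b(j))$ sends free lots to free lots, so it has a cycle $C$, possibly of length one. The map permutes $C$. Hence the agents $b(j)$, $j\in C$, lie in distinct trees, and the roots of these trees hold exactly the lots of $C$.

Shift towards each $b(j)$, $j\in C$. This releases exactly the lots of $C$. Give lot $j$, with its new values, to $b(j)$ at the price $c_{b(j)j}-\pi_{b(j)}\ge0$, and keep all other prices. By the choice of $b(j)$, condition \eqref{eq:price} holds for the new lots. For the other lots it is unaffected.

If all offers are equal, use the same agent $b(j)$ for all $j$. The map is then constant, and its cycle has length one.
\end{proof}

{\bf Combining lotteries.} The next lemma is a standard use of duality. Its algorithmic part follows \cite{PapR}.

\begin{lemma}\label{lem:combine}
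Let $\mathcal D\subset\mathbb R^d$ be finite. Suppose that for every $y\in\mathbb R^d_{>0}$ some $D\in\mathcal D$ has $y\cdot D\ge0$. Then some convex combination of $\mathcal D$ is nonnegative in every coordinate.

Suppose further that the vectors of $\mathcal D$ lie in $[-W,W]^d$ and have polynomially bounded encoding length, and that for rational $y$ such a $D$ can be found in polynomial time. Then the combination can be found in polynomial time.
\end{lemma}

\begin{proof}
If the convex hull of $\mathcal D$ misses the nonnegative orthant, a separating hyperplane gives $y\ge0$ with $y\cdot D<0$ for all $D\in\mathcal D$. Since $\mathcal D$ is finite, this persists when all coordinates of $y$ are slightly increased. This contradicts the hypothesis.

For the second part, let $Q=\{y\ge0: y\cdot D\le-1\text{ for all }D\in\mathcal D\}$. Given a rational $y\ge0$, add $1/(dW+1)$ to each coordinate and find a corresponding $D$. Then $y\cdot D>-1$, so we have a separation oracle for $Q$ that rejects every point.

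The ellipsoid method decides in oracle-polynomial time whether a rational polyhedron of bounded facet complexity, given by a separation oracle, is empty \cite[Chapter~6]{GLS}. Here it reports that $Q$ is empty after seeing a polynomial-size set $\mathcal D'\subseteq\mathcal D$. The same run is valid for the polyhedron defined by $\mathcal D'$, which is therefore empty too. So no $y\ge0$ has $y\cdot D<0$ for all $D\in\mathcal D'$. By the separation argument above, some convex combination of $\mathcal D'$ is nonnegative, and a linear program finds it.
\end{proof}

\begin{observation}\label{obs:limit}
There are finitely many allocations, so every sequence of lotteries has a convergent subsequence. Every allocation in the support of the limit lies in the support of all sufficiently late terms. Hence, if the ex-ante and ex-post factors of the terms converge, the limit lottery has the limiting factors.
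\end{observation}

\section{Ex-Ante Proportionality}\label{sec:prop}

Fix $\eta\in(0,1]$ and positive weights $\lambda_1,\dots,\lambda_n$, and put $w_i=\lambda_iv_i$. Rescaling does not change whether an agent is $\alpha$-satisfied. In algorithmic statements the weights are integers.

In the first two steps, the lots are disjoint sets of goods $S_1,\dots,S_n$, with $a_{ij}=w_i(S_j)$. We write $U$ for the set of goods that are in no lot. These steps establish the following properties, and they are shared by all three theorems.

\begin{tcolorbox}[colback=black!5!white,colframe=black!75!black]
After Step 1:
\begin{itemize}
\item[(1)] $(\sigma,\pi,p)$ is a reduced priced assignment, and $\pi\ge0$.
\item[(2)] $w_i(g)\le\pi_i$ for every agent $i$ and every $g\in U$.
\item[(3)] $w_i(S_j-g)\le(1+\eta)\pi_i$ for every agent $i$, lot $j$ and good $g\in S_j$.
\end{itemize}
After Step 2, in addition:
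\begin{itemize}
\item[(4)] $w_i(U)\le(1+\eta)\pi_i$ for every agent $i$.
\end{itemize}
\end{tcolorbox}

\subsection{Step 1 - Initial Allocation}

Add $n+1$ dummy goods of value zero. Among the matchings of agents to goods that cover all agents, take one of maximum weight, where the pair $(i,g)$ has weight $w_i(g)$. The lots are the matched goods, with each dummy replaced by the empty set.

\begin{lemma}
The lots of this matching have a priced assignment satisfying Properties (1)--(3).
\end{lemma}

\begin{proof}
Linear programming duality for bipartite matching gives numbers $\pi_i$ and $p_g\ge0$ with $w_i(g)\le\pi_i+p_g$ for all $i,g$. Equality holds on matched pairs, and $p_g=0$ for unmatched goods. This gives a priced assignment with Property (2). Some dummy is unmatched, so $\pi\ge0$. Property (3) holds because each lot has at most one good. Finally, apply Lemma~\ref{lem:reduce}, which does not decrease $\pi$.
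\end{proof}

\subsection{Step 2 - Satisfying Property (4)}

Call a set $Z$ \emph{desirable} if $w_k(Z)>(1+\eta)\pi_k$ for some agent $k$, and call such a $k$ a \emph{witness}. Supersets of desirable sets are desirable. So one pass that deletes goods whenever possible turns a desirable set into an inclusion-minimal one.

\begin{algorithm}[ht]
\caption{Reducing the Unallocated Goods}\label{alg:reduce}
\textbf{Input:} Lots and a priced assignment satisfying Properties (1)--(3).\\
\textbf{Output:} Lots and a priced assignment satisfying Properties (1)--(4).
\begin{algorithmic}[1]
\While{$U$ is desirable}
\State Let $Z\subseteq U$ be an inclusion-minimal desirable set
\State Apply Lemma~\ref{lem:exchange} with the offer $(w_i(Z))_i$ for every free lot, obtaining $C=\{j\}$
\State $U\gets(U\setminus Z)\cup S_j$, and then $S_j\gets Z$
\State Apply Lemma~\ref{lem:reduce}
\EndWhile
\end{algorithmic}
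\end{algorithm}

\begin{lemma}\label{lem:step2}
Algorithm~\ref{alg:reduce} stops after at most $n^2(1+\log_{1+\eta}W)$ rounds, and its output satisfies Properties (1)--(4).
\end{lemma}

\begin{proof}
The offer in line 3 is valid, since a witness has $w_k(Z)-\pi_k>0$. By Lemmas~\ref{lem:reduce} and~\ref{lem:exchange}, Property (1) is preserved and $\pi$ never decreases. A good that enters $U$ comes from a free lot, so its value to each agent $i$ is at most $\pi_i$. This preserves Property (2). The minimality of $Z$ preserves Property (3). Property (4) is the stopping condition.

To count the rounds, label each by the lot $j$ that it replaces and by one witness $k$ of $Z$. Consider a round with label $(j,k)$, and let $x$ be the value of $\pi_k$ at its start. Since $w_k(Z)>0$, subadditivity gives a good $g\in Z$ with $w_k(g)>0$. By Property (2), $x\ge w_k(g)\ge w_k(M)/W>0$.

When lot $j$ is next replaced, it still equals $Z$ and it is free. At that moment $\pi_k\ge w_k(Z)>(1+\eta)x$. So $\pi_k$ grows by a factor of more than $1+\eta$ between any two rounds with label $(j,k)$. As $\pi_k\le w_k(S_{\sigma(k)})\le w_k(M)$ throughout, each of the $n^2$ labels occurs at most $1+\log_{1+\eta}W$ times.
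\end{proof}

If the $w_i$ are integer-valued, the dual solution of Step 1 can be chosen integral. All net utilities and prices then remain integers between $0$ and $\max_iw_i(M)$. So Steps 1 and 2 take time polynomial in the input size, in $1/\eta$ and in the encoding length of $\lambda$ and $\eta$.

\subsection{Step 3 - Final Allocation}

We park all of $U$ on one free lot. For each agent $i$, let
\[
G_i=w_i(S_{\rho(i)}\cup U)-\pi_i .
\]
This is her gain from taking $U$ together with the free lot of her own tree. Choose an agent $k$ with the largest gain, shift towards $k$, and give her $S_{\rho(k)}\cup U$. Call the resulting allocation $\X$.

\begin{lemma}\label{lem:propfinal}
The allocation $\X$ is $\frac1{2+\eta}$-EFX, and $\sum_iw_i(X_i)\ge\frac1n\sum_iw_i(M)$.
\end{lemma}

\begin{proof}
A root has nonnegative gain, so $G_k\ge0$. Every agent $i\ne k$ holds a lot for which \eqref{eq:price} is tight. Hence $w_i(X_i)\ge\pi_i$ for all $i$.

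Since $\rho(k)$ is free, subadditivity and Property (4) give $w_i(X_k)\le(2+\eta)\pi_i$ for all $i$. All other bundles are covered by Property (3). So $\X$ is $\frac1{2+\eta}$-EFX.

Let $P=\sum_jp_j$. Summing the tight constraints, and using $p_{\rho(k)}=0$, gives
\[
\sum_iw_i(X_i)=\sum_i\pi_i+P+G_k .
\]
On the other hand, for every $i$, subadditivity and \eqref{eq:price} give
\[
w_i(M)\le w_i(S_{\rho(i)}\cup U)+\sum_{j\ne\rho(i)}w_i(S_j)\le n\pi_i+P+G_i\le n\pi_i+P+G_k .
\]
Averaging over $i$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
To each $\frac1{2+\eta}$-EFX allocation $\X$ associate the vector $D$ with $D_i=v_i(X_i)-v_i(M)/n$. Given $y>0$, run the three steps with $\lambda=y$, clearing denominators if $y$ is rational. By Lemma~\ref{lem:propfinal}, the output has $y\cdot D\ge0$.

Lemma~\ref{lem:combine} now gives an ex-ante proportional lottery over $\frac1{2+\eta}$-EFX allocations. Taking $\eta=\varepsilon$ proves the algorithmic statement. Letting $\eta\to0$ proves the existence statement, by Observation~\ref{obs:limit}.
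\end{proof}

\section{Ex-Ante Envy-Freeness}\label{sec:ef}

Steps 1 and 2 remain as in Section~\ref{sec:prop}. The final step has to change, because an agent from another tree may prefer $S_{\rho(k)}\cup U$ to everything else. For proportionality this did not matter, since only the sum of her values for the bundles was relevant. Now each comparison counts separately.

\subsection{Step 3 - Final Allocation}

From now on, the sets $S_1,\dots,S_n,U$ are fixed as they are at the end of Step 2. We write $\pi^0$ for the net utilities at that time, and put
\[
\Delta_{ij}=w_i(S_j\cup U)-w_i(S_j).
\]
By monotonicity, subadditivity and Property (4),
\begin{equation}\label{eq:delta}
0\le\Delta_{ij}\le w_i(U)\le(1+\eta)\pi^0_i .
\end{equation}

The step has a parameter $\theta\in[0,1]$. We issue $N=\lceil n/\eta\rceil$ \emph{tickets}, each representing a probability $\theta/N$ of receiving $U$. If lot $j$ carries tickets of total probability $t_j$, its market value is
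\begin{equation}\label{eq:ticket}
a_{ij}=w_i(S_j)+t_j\Delta_{ij}.
\end{equation}
The probability that is not handed out as tickets is split evenly between two lots.

\begin{algorithm}[ht]
\caption{Parking the Unallocated Goods by Lottery}\label{alg:park}
\textbf{Input:} The output of Step 2, and $\theta\in[0,1]$.\\
\textbf{Output:} A lottery over complete allocations.
\begin{algorithmic}[1]
\If{there is exactly one free lot $j$}
\State Apply Lemma~\ref{lem:exchange} with the offer $(w_i(S_j\cup U))_i$
\State \Return the allocation given by $\sigma$, with $U$ added to lot $j$
\EndIf
\State Let $A\ne B$ be two free lots, and set $t_j\gets0$ for all $j$
\While{at least $n$ tickets are unused}
\State Apply Lemma~\ref{lem:exchange} with the offer $(a_{ij}+\frac\theta N\Delta_{ij})_i$ for each free lot $j$, obtaining $C$
\State Give one ticket to each $j\in C$, so that $t_j\gets t_j+\theta/N$
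\State Apply Lemma~\ref{lem:reduce}
\EndWhile
\State $r\gets1-\sum_jt_j$
\State $q_j\gets t_j+r/2$ for $j\in\{A,B\}$, and $q_j\gets t_j$ for all other $j$
\State \Return the lottery that adds $U$ to lot $j$ with probability $q_j$ and gives lot $\sigma(i)$ to agent $i$
\end{algorithmic}
\end{algorithm}

All outcomes of this lottery use the same assignment $\sigma$. This is what allows one vector of prices to certify the expected values.

\begin{lemma}\label{lem:park}
Let $\beta=\frac12(1+\eta)(1-\theta+\eta)$. Algorithm~\ref{alg:park} stops after at most $N$ rounds. For the lottery it returns, there are nonnegative numbers $\pi_i$, $\bar p_i$ and $\bar t_i$, with $\sum_i\bar t_i\le\theta$, such that for all agents $i\neq k$:
\begin{itemize}
\item[(a)] $\E[w_i(X_i)]\ge\pi_i+\bar p_i$;
\item[(b)] $\E[w_i(X_k)]\le(1+\beta)\pi_i+\bar p_k$;
\item[(c)] in every outcome, $w_i(X_i)\ge\bigl(1-(1+\eta)\bar t_i\bigr)\pi_i$;
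\item[(d)] in every outcome, $w_i(X_k-g)\le(2+\eta)\pi_i$ for all $g\in X_k$.
\end{itemize}
\end{lemma}

\begin{proof}
The offers in lines 2 and 7 are valid, because the holder $i$ of a free lot values it at $\pi_i$ and values the offer at least as much. Let $(\sigma,\pi,p)$ be the final priced assignment, and put $\bar p_i=p_{\sigma(i)}$. Net utilities never decrease, so $\pi\ge\pi^0\ge0$.

{\bf One free lot.} Put $\bar t_i=0$. Statements (a), (b) and (c) follow from \eqref{eq:price}. The lot $j$ that receives $U$ was free, so $w_i(S_j\cup U)\le(2+\eta)\pi_i$ by \eqref{eq:delta}. Together with Property (3), this gives (d).

{\bf At least two free lots.} Put $\bar t_i=t_{\sigma(i)}$. Each round uses between $1$ and $n$ tickets and preserves \eqref{eq:ticket}. So there are at most $N$ rounds, and $\sum_jt_j\le\theta$. At the end fewer than $n$ tickets are unused, and their total probability is at most $n/N\le\eta$. Hence $0\le r\le1-\theta+\eta$.

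The expected value of lot $j$ to agent $i$ is
\[
w_i(S_j)+q_j\Delta_{ij}=a_{ij}+(q_j-t_j)\Delta_{ij}.
\]
Since $0\le q_j-t_j\le r/2$, inequality \eqref{eq:delta} shows that this value lies between $a_{ij}$ and $a_{ij}+\beta\pi_i$. Now (a) and (b) follow from \eqref{eq:price}.

For (c), let $j=\sigma(i)$. Agent $i$ always receives at least $S_j$. By \eqref{eq:price}, \eqref{eq:delta} and \eqref{eq:ticket},
\[
w_i(S_j)=\pi_i+p_j-t_j\Delta_{ij}\ge\pi_i-t_j(1+\eta)\pi_i .
\]

For (d), a lot that does not receive $U$ is covered by Property (3). If lot $j$ can receive $U$, then $j\in\{A,B\}$ or $j$ was given a ticket. In both cases it was free at some point of Step 3. At that point, $w_i(S_j)\le a_{ij}$ was at most the net utility of $i$, which is at most its final value $\pi_i$. So $w_i(S_j\cup U)\le(2+\eta)\pi_i$ by \eqref{eq:delta}.
\end{proof}

For integer-valued $w_i$ and rational $\theta$, all net utilities and prices in this step are multiples of $1/(N\cdot\operatorname{den}\theta)$, where $\operatorname{den}\theta$ is the denominator of $\theta$. They are bounded by $\max_iw_i(M)$, so the step runs in polynomial time.

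\subsection{Choosing the Weights}

It remains to remove the prices from statements (a) and (b). We choose the weights so that the prices cancel.

\begin{lemma}\label{lem:weights}
For fixed $\eta$ and $\theta$, some mixture of lotteries returned by Steps 1--3, for various weights $\lambda$, is ex-ante $\frac1{1+\beta}$-envy-free. For rational $\eta$ and $\theta$, it can be computed in time polynomial in the input size, in $1/\eta$, and in the encoding lengths of $\eta$ and $\theta$.
\end{lemma}

\begin{proof}
Put $\gamma=1/(1+\beta)$. To each lottery that the three steps can return, associate the vector $D$ with coordinates
\[
D_{ik}=\E[v_i(X_i)]-\gamma\,\E[v_i(X_k)],\qquad i\ne k .
\]
Such a lottery is determined by the sets $S_j$, the assignment $\sigma$, the pair $A,B$ and the number of tickets on each lot. So there are finitely many vectors $D$. In the algorithmic setting they lie in $[-W,W]^{n(n-1)}$, and their encoding length is polynomially bounded, independently of $\lambda$. We verify the hypothesis of Lemma~\ref{lem:combine}.

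Let $y_{ik}>0$ for all $i\ne k$. The continuous-time Markov chain with rates $y_{ik}$ is irreducible, so it has a positive stationary vector $\mu$:
\[
\sum_{k\ne i}\mu_iy_{ik}=\sum_{k\ne i}\mu_ky_{ki}\qquad\text{for all }i .
\]
Put $\lambda_i=1/\mu_i$ and $z_{ik}=\mu_iy_{ik}$. For rational $y$, we find $\mu$ by solving a linear system, and scale it so that the $\lambda_i$ are integers. The displayed equations say that $z$ is a circulation.

Run the three steps with these weights. By Lemma~\ref{lem:park}(a) and (b), and since $\gamma\le1$ and $\bar p_k\ge0$,
\[
\lambda_iD_{ik}\ge(\pi_i+\bar p_i)-(\pi_i+\gamma\bar p_k)\ge\bar p_i-\bar p_k .
\]
Therefore
\[
y\cdot D=\sum_{i\ne k}z_{ik}\lambda_iD_{ik}\ge\sum_{i\ne k}z_{ik}(\bar p_i-\bar p_k)=0,
\]
where the last equality holds because $z$ is a circulation. Lemma~\ref{lem:combine} gives a mixture whose vector is nonnegative, and such a mixture is ex-ante $\gamma$-envy-free.
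\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Take $\theta=(1-2\alpha)/(1+\eta)$. Then
\[
\beta=\tfrac12(1+\eta)^2-\tfrac12(1-2\alpha)=\alpha+\eta+\tfrac12\eta^2\le\alpha+2\eta .
\]
Since $\bar t_i\le\theta$, Lemma~\ref{lem:park}(c) gives $w_i(X_i)\ge2\alpha\pi_i$ in every outcome. By Lemma~\ref{lem:park}(d), every outcome is then $\frac{2\alpha}{2+\eta}$-EFX, whatever the weights are.

So Lemma~\ref{lem:weights} gives a lottery that is ex-ante $\frac1{1+\alpha+2\eta}$-envy-free and ex-post $\frac{2\alpha}{2+\eta}$-EFX. Taking $\eta=\varepsilon/2$ proves the algorithmic statement. Letting $\eta\to0$ proves the existence statement, by Observation~\ref{obs:limit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Take $\theta=1$, so that $\beta=\frac12\eta(1+\eta)$. Since $\sum_i\bar t_i\le1$, at most one agent has $\bar t_i>\frac12$. By Lemma~\ref{lem:park}(c) and (d), every other agent is $\frac{1-\eta}{2(2+\eta)}$-satisfied in every outcome.

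Apply Lemma~\ref{lem:weights}, let $\eta\to0$, and take a limit lottery as in Observation~\ref{obs:limit}. It is ex-ante envy-free. For each allocation in its support, the exceptional agent can be taken to be the same along a subsequence. So all the other agents are $\frac14$-satisfied.
\end{proof}

\begin{remark}
{\em The proof shows where the exceptional agent comes from. She holds a lot that carries most of the tickets, and she may value it almost entirely for the chance of receiving $U$. In the less likely event that $U$ goes elsewhere, she can be left with very little. Theorem~\ref{thm:ef} protects her by withholding tickets, at a small cost in expected envy.}
\end{remark}

\section{Conclusion and Open Problems}

We showed that, for subadditive valuations and complete allocations, a constant approximation of EFX is compatible with any ex-ante envy-freeness factor below $1$, and with exact ex-ante proportionality. The construction resembles that of \cite{SS}: start from a matching, make the unallocated goods undesirable, and park them with non-envied agents. Prices carry the ex-ante guarantee through these steps, and tickets take the place of the safe parking spots that a sparse multigraph provides.

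The main remaining question is whether the exceptional agent in Theorem~\ref{thm:exact} can be removed. We do not know this even for additive valuations. It is also open whether $\frac23$ is the best ex-ante factor for ex-post $\frac12$-EFX, and whether ex-post EF1 can be added to Theorem~\ref{thm:ef}.

Finally, exact EFX allocations exist in additive multigraphs \cite{AAMMS}. It would be interesting to know whether they can always be combined into an ex-ante envy-free lottery.

\end{document}
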